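\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\musc}{\mu_{\mathrm{sc}}}

\title[The wall transition]{The wall transition: Read--Shockley meets Kosterlitz--Thouless}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ edge dislocations of the same sign in equilibrium at inverse temperature $\beta$. In a vertically periodic slab the mean-field energy cannot tell a wall from a uniform distribution. We show that the choice is made at the next order, by a phase transition at exactly $\beta=4$: for $\beta<4$ the dislocations spread uniformly, and for $\beta>4$ they condense on a \emph{single wall}. This follows from a large deviation principle whose rate function is a multiple of the Boltzmann entropy in the first regime and of the Read--Shockley energy in the second. A transition at the same temperature is hidden behind the semi-circle law in the plane, where the spacing of the dislocations jumps from $N^{-2/3}$ to $N^{-1}$.
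\end{abstract}

\maketitle

\section{Introduction}

Two edge dislocations with the same horizontal Burgers vector interact through the kernel
\[
W(z)=-\log|z|+\frac{x^2}{|z|^2},\qquad z=(x,y)\equiv x+iy,
\]
and many such dislocations are expected to line up in vertical walls. At the continuum level this was confirmed by Mora, Rondi and Scardia \cite{MRS}. They proved that the only probability measure minimising
\begin{equation}\label{I}
I(\mu)=\frac12\iint W(z-z')\,d\mu(z)\,d\mu(z')+\frac12\int|z|^2\,d\mu(z)
\end{equation}
is the semi-circle law $\musc=\delta_0\otimes\frac1\pi\sqrt{(2-y^2)_+}\,dy$. Carrillo, Mateu, Mora, Rondi, Scardia and Verdera \cite{Ell} then showed that, if the second term of $W$ is weighted by $\alpha\in[0,1)$, the minimiser is uniform on an ellipse, which flattens onto the wall as $\alpha\to1$.

That wall, however, is held together by the confinement. To remove it, let $\T=\R/\Z$ and consider the cylinder $\R\times\T$, where $W$ is replaced by its periodisation
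\begin{equation}\label{G}
G(z)=(1-x\partial_x)\big(-\log|2\sinh\pi z|\big)=\sum_{k\ge1}g_k(x)\cos2\pi ky,\qquad
g_k(x)=\frac{1+2\pi k|x|}{k}\,e^{-2\pi k|x|}.
\end{equation}
As pointed out in \cite{GT}, \emph{every} measure $\nu\otimes dy$ minimises the continuum energy with kernel $G$. Whether dislocations build walls by themselves is therefore a question about the particle system. We answer it at every temperature but the critical one.

For a configuration $X=(z_1,\dots,z_n)$ in the slab $\Lambda_w=[0,w]\times\T$ we set
\[
H(X)=\sum_{i<j}G(z_i-z_j),\qquad Z(n,w)=\frac1{n!}\int_{\Lambda_w^n}e^{-\beta H(X)}\,dX,\qquad [X]=\sum_i\delta_{z_i}.
\]
Let $\PP_N$ be the probability measure on $\Lambda_1^N$ with density proportional to $e^{-\beta H}$, and let $\mu_N=[X]/N$. For $\nu\in\mathcal P([0,1])$ we define
\[
\operatorname{Ent}(\nu)=\int_0^1\frac{d\nu}{dx}\log\frac{d\nu}{dx}\,dx,\qquad
\operatorname{RS}(\nu)=\sum_{x:\,\nu(\{x\})>0}\nu(\{x\})\log\frac1{\nu(\{x\})},
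\]
with $\operatorname{Ent}(\nu)=+\infty$ unless $\nu$ is absolutely continuous, and $\operatorname{RS}(\nu)=+\infty$ unless $\nu$ is purely atomic. Our main result is the following.

\begin{theorem}\label{main}
Let $\beta>0$. There is $f(\beta)\in\R$ such that
\begin{equation}\label{free}
\log Z(N,1)=\max\Big\{\frac\beta4-1,\ \frac\beta2-2\Big\}N\log N+f(\beta)N+o(N).
\end{equation}
Under $\PP_N$ the measures $\mu_N$ satisfy a large deviation principle at speed $N$ in the narrow topology. The rate function is infinite unless $\mu=\nu\otimes dy$, in which case it equals
\begin{equation}\label{rate}
\mathcal R(\nu)=\begin{cases}
(1-\beta/4)\operatorname{Ent}(\nu)&\text{if }\beta<4,\\
0&\text{if }\beta=4,\\
(\beta/2-2)\operatorname{RS}(\nu)&\text{if }\beta>4.
\end{cases}
\end{equation}
In particular, outside an event of exponentially small probability, $\mu_N$ lies in any given neighbourhood of the uniform measure $dx\,dy$ if $\beta<4$, and in any given neighbourhood of the set of single walls $\{\delta_{x_0}\otimes dy: x_0\in[0,1]\}$ if $\beta>4$.
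\end{theorem}

\subsection{Grain boundaries and melting}
A wall is a small-angle grain boundary, with tilt angle $\theta$ proportional to the number of its dislocations. Read and Shockley \cite{RS} found that an equispaced wall has energy of order $\theta\log(1/\theta)$. Variational justifications of this law were given in \cite{LL,FGS}. The closest rigorous result to ours is due to Grabner and Theil \cite{GT}, who proved that $\min H=-\frac12N\log N+O(N)$. These works concern zero temperature. Formula \eqref{rate} shows that the Read--Shockley law survives at positive temperature, with its prefactor multiplied by $1-4/\beta$.

The value $4$ has a simple heuristic explanation. A dislocation at distance $\ell$ from its neighbours has energy about $\frac12\log\ell$ and entropy about $2\log\ell$. So the gas wants $\ell$ large if $\beta<4$, and small if $\beta>4$. The same balance gives the melting temperature of Kosterlitz and Thouless \cite{KT}, and Fisher, Halperin and Morf \cite{FHM} argued that the free energy of a small-angle boundary changes sign there; see also \cite{Chui}. Zhang and Nelson \cite{ZN} studied, by physical arguments, the fluctuations of a wall that is assumed to be present. We know of no earlier proof that a wall forms at a positive temperature.

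\subsection{The dimension of the gas in the plane}
The theory started in \cite{MRS,Ell} now covers large classes of anisotropic kernels \cite{CS,FMMRSV}, and one of its main themes is the loss of dimension of minimisers. Our second result shows that, in the model \eqref{I} itself, temperature causes a loss of dimension that the minimiser does not see. For $X\in(\R^2)^N$ let
\[
\mathcal H(X)=\sum_{i<j}W(z_i-z_j)+\frac N2\sum_i|z_i|^2-N^2I(\musc),\qquad
\mathcal Z_\beta=\frac1{N!}\int e^{-\beta\mathcal H(X)}\,dX,
\]
and let $d_i$ be the distance from $z_i$ to its nearest neighbour.

\begin{theorem}\label{plane}
Let $\ell=N^{-2/3}$ if $0<\beta\le4$, and $\ell=N^{-1}$ if $\beta>4$. Then
\begin{equation}\label{freeplane}
\log\mathcal Z_\beta=(2-\beta/2)\,N\log\ell+O(N).
\end{equation}
If $\beta\ne4$, there is $C=C(\beta)$ such that, with Gibbs probability at least $1-Ce^{-N}$,
\[
C^{-1}\ell\le\Big(\prod_id_i\Big)^{1/N}\le C\ell,
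\]
and, when $\beta<4$, also $C^{-1}N^{-1/3}\le\big(\frac1N\sum_i|x_i|^3\big)^{1/3}\le CN^{-1/3}$.
\end{theorem}

Thus for $\beta<4$ the semi-circle law is the shadow of a two-dimensional layer, about $N^{1/3}$ spacings thick. For $\beta>4$ the spacing is that of $N$ points on a segment.

\subsection{Coulomb gases and the method of proof}
For the isotropic Coulomb gas, a free energy expansion with the factor $1-\beta/4$ was proved by Lebl\'e and Serfaty \cite{LS}. There the density is fixed at leading order, and the sign of this factor has no macroscopic effect. A gas whose density is selected at the next order, as here, is studied in \cite{LSZ}. Our main difficulty is that the Fourier transform of $W$ vanishes on a line. The energy does not control the number of particles in a region, and a sharp cut through a configuration can create much more than $N$ units of energy.

The proof has three parts. First, we show that $Z(n,1)\le C^n$ at $\beta=4$. The energy estimate is a dual form of the ball construction of \cite{Jer,San}, used for dislocations in \cite{DGP}. The integration over forests is in the spirit of \cite{GP}. Second, we obtain the free energy by stacking independent samples, a device used for the electron gas in \cite{LLS}. Here the samples must first be conditioned to have almost the same far field. Third, we cut the slab into strips by thinning the configuration at random and adding a few particles that repair the lowest vertical frequencies. This plays the role of the screening procedure of \cite{LS}.

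\medskip
Section~\ref{s:prelim} collects basic facts on the energy. The first two parts of the proof occupy Sections~\ref{s:crit} and~\ref{s:stack}, and Section~\ref{s:cut} completes the proof of Theorem~\ref{main}. Theorem~\ref{plane} is proved in Section~\ref{s:plane}. Constants $C$ may depend on $\beta$.

\section{The energy on the cylinder}\label{s:prelim}

We write $D(\sigma)=\iint G(z-z')\,d\sigma\,d\sigma$ for a measure $\sigma$ on the cylinder. The $k$-th \emph{mode} of $\sigma$ is the complex measure $\int_\T e^{-2\pi iky}\sigma(\cdot,dy)$ on $\R$. By \eqref{G}, $D(\sigma)$ is the sum over $k\geq1$ of the forms
\[
D_k(m)=\iint g_k(x-x')\,dm(x)\,d\bar m(x')
\]
evaluated on these modes. Since $\hat g_k(\xi)=\frac2\pi k^2(k^2+\xi^2)^{-2}$, we have
\begin{equation}\label{Dk}
D_k(m)=8\pi\kappa^2\|L_k^{-1}m\|_{L^2(\R)}^2,\qquad \kappa=2\pi k,\quad L_k=\kappa^2-\partial_x^2,
\end{equation}
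and $D(\sigma)=\frac1\pi\int_{\R\times\Z}\xi_2^2|\xi|^{-4}|\hat\sigma(\xi)|^2\,d\xi$. The Plancherel and Cauchy--Schwarz inequalities then give
\begin{equation}\label{dual}
D(\sigma)\ge2\int\partial_y\psi\,d\sigma-\frac1{4\pi}\int|\Delta\psi|^2\,dz
\qquad\text{for every compactly supported }\psi\in C^{1,1}.
\end{equation}
We also note that $G-W=(1-x\partial_x)(-\log|2\sinh(\pi z)/z|)$ is smooth in $\R\times(-1,1)$.

The following regularisation is taken from \cite{GT}. Let $G_\e(z)=\sum_{k\ge1}e^{-2\pi k\e}g_k(x)\cos2\pi ky$.

\begin{lemma}\label{poisson}
For $0<\e\le\frac12$ we have $G\ge G_\e-\pi\e$ and $0\le G_\e(0)\le\log(1/\e)$. Hence, if $m_k$ are the modes of $[X]$ and $X$ has $n$ points,
\begin{equation}\label{reg}
2H(X)\ge\sum_{k\ge1}e^{-2\pi k\e}D_k(m_k)-n\log\frac1\e-\pi n^2\e .
\end{equation}
In particular $H(X)\ge-\frac12n\log n-\frac\pi2n$.
\end{lemma}

\begin{proof}
We have $\pi-\partial_\e G_\e=\pi\sum_{k\in\Z}(1+2\pi|kx|)e^{-2\pi|kx|}e^{-2\pi|k|\e}e^{2\pi iky}$. The coefficients are products of positive definite functions of $k$, so the sum is nonnegative. Moreover $G_\e(0)=-\log(1-e^{-2\pi\e})$. Summing over pairs gives \eqref{reg}, and the last claim is the case $\e=1/n$.
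\end{proof}

\begin{lemma}\label{juxt}
Let $P_1,\dots,P_J$ be non-overlapping intervals and $n=\sum n_j$. Let $E$ be the set of configurations with $n_j$ points in $P_j\times\T$ for each $j$. Then
\[
\frac1{n!}\int_Ee^{-\beta H}\,dX\ge\prod_jZ(n_j,|P_j|).
\]
Moreover $Z(n+1,w)\ge\frac w{n+1}Z(n,w)$, and so $Z(n,w)\ge w^n/n!$.
\end{lemma}

\begin{proof}
Translate the $J$ groups vertically by independent uniform amounts. Since $\int_\T G(x,y)\,dy=0$, the interaction between different groups has mean zero, and Jensen's inequality gives the first claim. For the second, translate only the last particle.
\end{proof}

\section{The partition function at the critical temperature}\label{s:crit}

Let $X$ consist of $n\ge2$ distinct points of the cylinder or of the plane, with mutual distances $d_{uv}$, and let $\lambda=n^{-1/2}$. We select the points one at a time. We start from $z_1$ and always take a point farthest from those already selected, breaking ties by the index. Let $r_v$ be the distance from $z_v$ to the points selected before it, and $s_v$ its distance to all the other points, \emph{both truncated at $\lambda$}; we set $r_1=\lambda$. Then $s_v\le r_v$, and $r_v$ does not increase along the selection. Consequently
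\begin{gather}
d_{uv}\ge\min\{r_u,r_v\}\quad\text{for }u\ne v,\label{sep}\\
\text{for $0<t\le\lambda$, each point of $X$ is at distance $<t$ from some $z_u$ with $r_u\ge t$.}\label{net}
\end{gather}
We set
\[
\Gamma(X)=\sum_v\log\frac{r_v}{s_v}\ge0,\qquad\mathcal K(X)=\frac12\sum_v\log r_v+\Gamma(X).
\]
Finally, $[X]_\e$ is obtained from $[X]$ by spreading each unit mass uniformly over a disc of radius $\e$.

\begin{lemma}\label{test}
For every sufficiently small $\e$ there is a compactly supported $\psi\in C^{1,1}$ with $|\psi|\le2$ and
\[
2\int\partial_y\psi\,d[X]_\e-\frac1{4\pi}\int|\Delta\psi|^2\,dz\ge n\log\frac1\e+2\mathcal K(X)-30n.
\]
\end{lemma}

\begin{proof}
\textit{Step~1: Disjoint circles.} Let $\e<\min_vs_v/100$ and define
\[
F_v=(0,\e]\cup[r_v/4,\infty)\cup\bigcup_{u\ne v}[d_{uv}/2,2d_{uv}],\qquad
h_v(t)=\min\{1,\operatorname{dist}(\log t,\log F_v)\}.
\]
If $u\ne v$, $t\notin F_v$ and $t'\notin F_u$, then the circles $\partial B_t(z_v)$ and $\partial B_{t'}(z_u)$ are disjoint. Indeed, suppose that they meet, and that $t'\le t$. Then $d_{uv}\le2t$, so $t\notin F_v$ forces $t>2d_{uv}$. Hence $t'\ge t-d_{uv}>d_{uv}$. But \eqref{sep} gives $d_{uv}\ge\min\{r_u,r_v\}>4t'$, a contradiction.

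\smallskip\noindent
\textit{Step~2: Few scales are lost.} Let $B_v=\{t\in(\e,r_v):h_v(t)<1\}$. We claim that
\begin{equation}\label{lost}
\sum_v\int_{B_v}\frac{dt}t\le9n.
\end{equation}
The ranges $t<e\e$ and $t>r_v/30$ contribute at most $n(1+\log30)$. For any other $t\in B_v$ there is $u'$ with $t/6<d_{u'v}<6t$. By \eqref{net} there is $u$ with $r_u\ge t/6$ and $d_{uu'}<t/6$. Then $u\ne v$ and $d_{uv}<7t$. Since $r_v\ge30t$, \eqref{sep} gives $r_u<7t$, so that $t\in(r_u/7,6r_u]$. Again by \eqref{sep}, for given $u$ and $t$ at most one $v$ satisfies $r_v\ge30t$ and $d_{uv}<7t$. So these scales contribute at most $n\log42$, and \eqref{lost} follows.

\smallskip\noindent
\textit{Step~3: The test function.} We take
\[
\psi=\sum_v\psi_v,\qquad\psi_v(z)=(y-y_v)\int_{|z-z_v|}^\infty h_v(t)\,\frac{dt}t.
\]
The function $\psi_v$ is supported in $\overline B_{r_v/4}(z_v)$, so it is well defined on the cylinder too, and $|\psi_v|\le r_v$. If two of the supports meet and $r_u\le r_v$, then $r_u\le r_v/3$ by \eqref{sep}. Hence $|\psi|\le\frac32\lambda\le2$.

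In polar coordinates $(t,\phi)$ centred at $z_v$ we have $\Delta\psi_v=-t^{-1}(2h_v+th_v')\sin\phi$. By Step~1 these functions are mutually orthogonal, and so
\[
\frac1{4\pi}\int|\Delta\psi|^2\,dz=\sum_v\int_0^\infty\Big(h_v^2+\frac14(th_v')^2\Big)\frac{dt}t.
\]
On $B_\e(z_u)$ the function $h_v(|z-z_v|)$ vanishes, so $\partial_y\psi_v=\int_{d_{uv}}^\infty h_v\,dt/t$ there, also for $u=v$. If $n_v(t)$ is the number of points of $X$ in $B_t(z_v)$, the left-hand side in the statement therefore equals
\[
\sum_v\int_\e^{r_v}\Big(2h_vn_v-h_v^2-\frac14(th_v')^2\Big)\frac{dt}t.
\]
On $B_v$ the bracket is at least $-\frac14$. Elsewhere it equals $2n_v-1$ almost everywhere, which is at least $1$ for $t<s_v$ and at least $3$ for $t>s_v$. By \eqref{lost} the sum is at least $\sum_v\log(s_v/\e)+3\Gamma-30n$. Since $\sum_v\log s_v+3\Gamma=2\mathcal K$, the lemma is proved.
\end{proof}

\begin{lemma}\label{forest}
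If $0\le\omega\le1$ and $\int\omega\,dz\le A$, then
\[
\frac1{n!}\int e^{-\Gamma(X)}\prod_v\frac{\omega(z_v)}{r_v^2}\,dX\le(8\pi e^A)^n.
\]
\end{lemma}

\begin{proof}
Call $v$ a root if $r_v=\lambda$. Otherwise choose as its parent an earlier point at distance $r_v$. This defines a labelled rooted forest. If $c$ is a child of $v$, then $s_v\le r_c\le r_v$. With $t_c=\log(r_v/r_c)\ge0$ we obtain $\Gamma\ge\sum_v\max_{c\text{ child of }v}t_c$, where an empty maximum is zero.

Fix a forest with $j$ roots, in which $v$ has $k_v$ children. Each root contributes at most $A\lambda^{-2}=nA$. For any other vertex $c$ we bound $\omega$ by $1$ and use polar coordinates about its parent, in which $r_c^{-2}dz_c=dt_c\,d\phi_c$. Since $\int_{\R_+^k}e^{-\max t_c}\,dt=k!$, the forest contributes at most $(nA)^j(2\pi)^n\prod_vk_v!$ to the integral.

Now $j!\prod_vk_v!$ is the number of ways to order the roots and the children of every vertex, and there are at most $4^nn!$ labelled ordered forests. So the sum of $\prod_vk_v!$ over all forests with $j$ roots is at most $4^nn!/j!$. Summing over $j$ concludes the proof.
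\end{proof}

We now introduce the expected leading term of $\log Z(n,w)$:
\[
\Phi(n,w)=\begin{cases}(\beta/4-1)\,n\log(n/w)&\text{if }\beta\le4,\\(\beta/2-2)\,n\log n&\text{if }\beta\ge4.\end{cases}
\]

\begin{prop}\label{upper}
For $0<w\le1$ and $n\ge2$ we have $\log Z(n,w)\le\Phi(n,w)+Cn$.
\end{prop}

\begin{proof}
Since $G-W$ is smooth near $0$, we have $D([X]_\e)\le2H(X)+n\log(1/\e)+Cn+o(1)$ as $\e\to0$. Thus \eqref{dual} and Lemma~\ref{test} give $H\ge\mathcal K-Cn$. As $e^{-4\mathcal K}\le e^{-\Gamma}\prod_vr_v^{-2}$, Lemma~\ref{forest} with $\omega=\chi_{\Lambda_w}$ proves the claim for $\beta=4$. For $\beta<4$, H\"older's inequality gives $Z(n,w)\le C^n(w^n/n!)^{1-\beta/4}$. For $\beta>4$ we write $e^{-\beta H}=e^{-4H}e^{-(\beta-4)H}$ and bound the last factor by Lemma~\ref{poisson}.
\end{proof}

\section{Existence of the free energy}\label{s:stack}

Stacking $p$ identical copies of a configuration and rescaling changes the energy in an explicit way. We show that the same is true, up to a small error, for suitable \emph{independent} copies.

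\begin{lemma}\label{stack}
For $0<w\le1$, $n\ge8$ and every integer $p\ge1$,
\[
\frac1{pn}\log Z(pn,w/p)\ge\frac1n\log Z(n,w)+\Big(\frac\beta2-2\Big)\log p-Cn^{-1/5}\log n.
\]
\end{lemma}

\begin{proof}
We identify $\T$ with $[0,1)$, assume $p\ge2$, and set $d(y)=\min\{y,1-y\}$. For $|x|\le1$ and $|y|<1$ let
\[
R(z)=\sum_{l=1}^{p-1}G\Big(\frac{z+le_2}p\Big)=G(z)-G(z/p)=(G-W)(z)-(G-W)(z/p)-\log p,
\]
where the second equality follows from the series in \eqref{G}. Thus $R$ is even and smooth, $R(0)=-\log p$, and $|\nabla^jR(z)|\le C_j(1-|y|)^{-j}$ for $j\ge1$, uniformly in $p$. For $z'\in\Lambda_w$ the function $\varphi=R(\cdot-z')$ then satisfies
\begin{equation}\label{der}
|\nabla^j\varphi(z)|\le C_j\,d(y)^{-j}\qquad\text{in }\Lambda_w,\quad j\ge1.
\end{equation}

\noindent
\textit{Step~1: Configurations of the same type.} Let $\delta=n^{-1/5}$. Call $X\in\Lambda_w^n$ good if at most $8\delta n$ of its points have $d(y_i)<\delta$, and none has $d(y_i)<n^{-2}$. Under the Gibbs measure each $y_i$ is uniform, so by Markov's inequality $X$ is good with probability at least $\frac12$.

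Tile $[0,w]\times[\delta,1-\delta]$ by $O(\delta^{-4})$ rectangles $Q$ with sides at most $\delta^2$ and centres $z_Q$. The \emph{type} of a good configuration consists of the following data:
\begin{itemize}
\item the list of the squares, in a grid of mesh $n^{-4}$, that contain its points with $d(y_i)<\delta$, counted with multiplicity;
\item for each $Q$ and each multi-index $|\gamma|\le9$, the integer part of $n^2\sum_{z_i\in Q}\big((z_i-z_Q)/\delta^2\big)^\gamma$.
\end{itemize}
There are at most $\exp(Cn^{4/5}\log n)$ types. So for one of them, say the set $E$,
\begin{equation}\label{ZE}
Z_E:=\frac1{n!}\int_Ee^{-\beta H}\,dX\ge\exp(-Cn^{4/5}\log n)\,Z(n,w).
\end{equation}
Let $X,X'\in E$ and $\sigma=[X]-[X']$, and let $\varphi$ satisfy \eqref{der}. The points of $X$ and $X'$ with $d(y)<\delta$ can be matched at distance $2n^{-4}$, in a region where $|\nabla\varphi|\le Cn^2$. They contribute $O(1/n)$ to $\int\varphi\,d\sigma$. In each $Q$ we expand $\varphi$ to degree $9$. The constant term cancels, because $\sigma(Q)=0$. The other terms give $O(n^{-2})$ per rectangle, and the remainder is $O(\delta^{10})=O(n^{-2})$ per point. Hence $|\int\varphi\,d\sigma|\le C/n$. Integrating in $z'$, we obtain
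\begin{equation}\label{small}
\Big|\iint R(z-z')\,d\sigma(z)\,d\sigma(z')\Big|\le C.
\end{equation}

\noindent
\textit{Step~2: Stacking.} Let $X^0,\dots,X^{p-1}$ be independent samples of the Gibbs measure conditioned on $E$, and let $Y=\bigcup_l(X^l+le_2)/p\subset\Lambda_{w/p}$. Counting the ways to distribute the labels among the layers, and using Jensen's inequality, we find
\[
Z(pn,w/p)\ge p^{-2pn}Z_E^p\exp\Big(-\beta\,\E\Big[H(Y)-\sum_lH(X^l)\Big]\Big).
\]
Write $R(X,X')=\sum_{i,j}R(z_i-z_j')$. The pairs inside the $l$-th layer contribute $H(X^l)-\frac12R(X^l,X^l)+\frac n2R(0)$ to $H(Y)$. The pairs in different layers contribute $\frac p2\E R(X^0,X^1)$ in expectation. With $\sigma=[X^0]-[X^1]$, this gives
\[
\E\Big[H(Y)-\sum_lH(X^l)\Big]=-\frac{pn}2\log p-\frac p4\,\E\iint R(z-z')\,d\sigma\,d\sigma.
\]
The lemma now follows from \eqref{ZE} and \eqref{small}.
\end{proof}

\begin{prop}\label{limit}
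There is $f(\beta)\in\R$ such that $\log Z(n,w)=\Phi(n,w)+f(\beta)n+o(n)$ as $n\to\infty$, for every $w\in(0,1]$.
\end{prop}

\begin{proof}
Set $f_n(w)=(\log Z(n,w)-\Phi(n,w))/n$. Fix $n\ge8$ and $w,w'\in(0,1]$, and let $N\to\infty$. We choose
\[
p=\big\lfloor\sqrt{Nw/(nw')}\big\rfloor,\quad q=\lfloor pw'/w\rfloor\quad\text{if }\beta\le4,\qquad\quad p=\lfloor N/n\rfloor,\quad q=1\quad\text{if }\beta>4.
\]
In both cases $qw/p\le w'$ and $0\le N-pqn=O(\sqrt N)$. By Lemma~\ref{juxt},
\[
\log Z(N,w')\ge q\log Z(pn,w/p)-O(\sqrt N\log N).
\]
Moreover $pq\,\Phi(n,w)+(\beta/2-2)pqn\log p=\Phi(N,w')+o(N)$. So Lemma~\ref{stack} yields
\[
\liminf_{N\to\infty}f_N(w')\ge f_n(w)-Cn^{-1/5}\log n.
\]
Letting $n\to\infty$, we see that $f_n(w)$ has a limit, which is independent of $w$ and is not $-\infty$. By Proposition~\ref{upper} it is finite.
\end{proof}

\section{Characterisation of the two phases}\label{s:cut}

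Let $\nu_N=\frac1N\sum_i\delta_{x_i}$. A partition $\mathcal P=(P_1,\dots,P_J)$ of $[0,1]$ into $J\ge2$ intervals of positive length is \emph{admissible} for $\nu$ if its interior end points $a_1,\dots,a_{J-1}$ are not atoms of $\nu$. The next result is the converse of Lemma~\ref{juxt}.

\begin{prop}\label{cut}
Let $\mathcal P$ be admissible for $\nu$, and let $0<\eta<\min_j|P_j|$. There is a neighbourhood $U$ of $\nu$ such that
\[
\frac1{N!}\int_{\{\nu_N\in U,\ H\le N\log N\}}e^{-\beta H}\,dX\le e^{o(N)}\max\prod_jZ(n_j,|P_j|+\eta).
\]
The maximum is over the integers $n_j\ge0$ with $|n_j/N-\nu(P_j)|\le\eta$ and $|\sum_jn_j-N|\le CN^{39/40}$.
\end{prop}

\begin{proof}
Here constants may depend on $\mathcal P$, and $N$ is large. We set
\[
\delta=N^{-1/20},\qquad K=N^{1/10},\qquad M=\lceil N^{39/40}\rceil,\qquad\e=N^{-3}.
\]
Fix $X\in\Lambda_1^N$ with $H(X)\le N\log N$, and let $m_k$ be the modes of $[X]$. By \eqref{reg},
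\begin{equation}\label{apriori}
\sum_{k\ge1}e^{-2\pi k\e}D_k(m_k)\le6N\log N.
\end{equation}

\noindent
\textit{Step~1: Choice of the cuts.} For $t\in2\delta\Z\cap[0,\sqrt\delta]$ let $P_j^t$ be the intervals obtained by moving each $a_j$ to $a_j+t$, and let $B^t=\bigcup_j[a_j+t-\delta,a_j+t+\delta)$. The sets $B^t$ are disjoint, so we can choose $t$ such that $B^t$ contains at most $2\sqrt\delta N\le2M$ of the $x_i$.

Take smooth functions $\chi_j:\R\to[0,1]$ with disjoint supports, such that $\chi_j=1$ on $P_j^t\setminus B^t$ and $\chi_j=0$ on $[0,1]\setminus P_j^t$. We also require that $\chi_j'$ be supported in $P_j^t\cap B^t$, and that $\delta|\chi_j'|+\delta^2|\chi_j''|\le C$.

\smallskip\noindent
\textit{Step~2: Localisation of each mode.} Let $u_k=L_k^{-1}m_k\in H^1(\R)$. Then
\[
L_k(\chi_ju_k)=\chi_jm_k+\sigma_{jk},\qquad\sigma_{jk}=-2\chi_j'u_k'-\chi_j''u_k=-2(\chi_j'u_k)'+\chi_j''u_k.
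\]
Since $\sum_j\chi_j^2\le1$, formula \eqref{Dk} gives
\begin{equation}\label{low}
\sum_jD_k(\chi_jm_k+\sigma_{jk})\le D_k(m_k).
\end{equation}
For $k>K$ the correction can be dropped. Indeed $\|L_k^{-1}\sigma_{jk}\|_2\le C(\delta K)^{-1}\|u_k\|_2$ by the second expression for $\sigma_{jk}$, and hence
\begin{equation}\label{high}
\Delta_k:=\sum_jD_k(\chi_jm_k)-D_k(m_k)\le\frac C{\delta K}D_k(m_k)\qquad\text{for }k>K.
\end{equation}
For $k\le K$ the correction has small mass. By \eqref{Dk} and \eqref{apriori} we have $\|u_k\|_2^2\le CN\log N$. Testing $L_ku_k=m_k$ with $u_k$ gives
\[
\|u_k'\|_2^2\le N\|u_k\|_\infty\le N\|u_k\|_2^{1/2}\|u_k'\|_2^{1/2},
\]
so that $\|u_k'\|_2\le CN^{5/6}\log N$. Therefore
\begin{equation}\label{mass}
\sum_{k\le K}\|\sigma_{jk}\|_1\le C\sum_{k\le K}\big(\delta^{-1/2}\|u_k'\|_2+\delta^{-3/2}\|u_k\|_2\big)\le CN^{23/24}\log N=o(M).
\end{equation}
Also $\|\sigma_{jk}\|_\infty\le CN\delta^{-2}$, because $|u_k|$ and $|u_k'|$ are at most $N$.

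\smallskip\noindent
\textit{Step~3: New configurations.} On $P_j^t\times\T$ we define
\[
\tau_j(x,y)=c_j+2\sum_{k\le K}\Big(\Re\big(\sigma_{jk}(x)e^{2\pi iky}\big)+|\sigma_{jk}(x)|\Big).
\]
By \eqref{mass} we can choose the constant $c_j\ge0$ so that $\tau_j$ has mass $M$. Then $0\le\tau_j/M\le N^2$. The $k$-th mode of $\tau_j$ is $\sigma_{jk}$ for $1\le k\le K$, and zero for $k>K$.

Let $A_j$ be a random set of indices, containing each $i$ independently with probability $\chi_j(x_i)$. Independently, let $Y_j$ consist of $M$ independent points with density $\tau_j/M$. The mean self-interaction of $Y_j$ is $\frac12(1-\frac1M)D(\tau_j)\le\frac12D(\tau_j)$. Hence
\[
\E H(X_{A_j}\cup Y_j)\le\sum_{i<l}\chi_j(x_i)\chi_j(x_l)G(z_i-z_l)+\frac12\sum_{k\le K}\big(D_k(\chi_jm_k+\sigma_{jk})-D_k(\chi_jm_k)\big).
\]
Set $b_{il}=1-\sum_j\chi_j(x_i)\chi_j(x_l)\in[0,1]$. Summing over $j$, and using first \eqref{low} and then Lemma~\ref{poisson}, we obtain
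\begin{align*}
\sum_j\E H(X_{A_j}\cup Y_j)-H(X)
&\le-\sum_{i<l}b_{il}G(z_i-z_l)-\frac12\sum_{k\le K}\Delta_k\\
&\le\frac12\sum_{k\ge1}e^{-2\pi k\e}\Delta_k-\frac12\sum_{k\le K}\Delta_k+\frac12G_\e(0)\sum_ib_{ii}+\pi\e N^2.
\end{align*}
Since $|\Delta_k|\le N^2/k$, the terms with $k\le K$ add up to $O(K\e N^2)=o(1)$. By \eqref{high} and \eqref{apriori}, those with $k>K$ add up to at most $CN^{19/20}\log N$. Finally $b_{ii}=0$ unless $x_i\in B^t$, so the diagonal term is at most $3M\log N$. The whole right-hand side is thus at most $CM\log N$.

\smallskip\noindent
\textit{Step~4: Integration.} We fix a realisation of the sets $A_j$ for which the last bound holds with the expectation taken over the $Y_j$ only. These sets are disjoint, $X_{A_j}\subset P_j^t\times\T$, and $A_j$ contains every $i$ with $x_i\in P_j^t\setminus B^t$. Jensen's inequality and $\tau_j/M\le N^2$ give
\begin{equation}\label{pointwise}
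e^{-\beta H(X)}\le e^{CM\log N}\prod_j\int_{(P_j^t\times\T)^M}e^{-\beta H(X_{A_j}\cup Y)}\,dY.
\end{equation}
Let $n_j=|A_j|+M$. Then $|\sum_jn_j-N|\le CM$. Since the $a_j$ are not atoms of $\nu$, we can choose $U$ so that $\nu_N\in U$ implies $|n_j/N-\nu(P_j)|\le\eta$ for large $N$.

We now bound the right-hand side of \eqref{pointwise} by its sum over all $t$ and all families $(A_j)$ with such cardinalities, keeping the constraints $X_{A_j}\subset P_j^t\times\T$. Then we integrate in $X$. Each term gives at most $e^{CM\log N}\prod_jn_j!\,Z(n_j,|P_j|+\eta)$. There are at most $N!/\prod_j|A_j|!$ families with given cardinalities, and $n_j!/|A_j|!\le(2N)^M$. The number of choices of $t$ and of the cardinalities is polynomial in $N$. As $M\log N=o(N)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Formula \eqref{free} is Proposition~\ref{limit} with $w=1$.

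\smallskip\noindent
\textit{Step~1: Reduction to $\nu_N$.} Since $Z(N,1)\ge1/N!$, we have
\begin{equation}\label{tail}
\PP_N(H>N\log N)\le e^{-\beta N\log N}.
\end{equation}
Each $D_k$ is narrowly continuous on bounded sets of measures on $[0,1]$, and vanishes only at $0$. So by \eqref{apriori}, along configurations with $H\le N\log N$ every limit point of $\mu_N$ has the form $\nu\otimes dy$. By compactness, the distance between $\mu_N$ and $\nu_N\otimes dy$ tends to zero uniformly on such configurations. The two sequences are thus exponentially equivalent, and it suffices to prove the large deviation principle for $\nu_N$ with rate $\mathcal R$ \cite[Theorem~4.2.13]{DZ}.

\smallskip\noindent
\textit{Step~2: The rate function.} For $\mathcal P$ admissible for $\nu$ we set
\[
\mathcal R_{\mathcal P}(\nu)=\begin{cases}
(1-\beta/4)\sum_j\nu(P_j)\log\big(\nu(P_j)/|P_j|\big)&\text{if }\beta\le4,\\
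(\beta/2-2)\sum_j\nu(P_j)\log\big(1/\nu(P_j)\big)&\text{if }\beta\ge4.
\end{cases}
\]
This quantity increases under refinement, and it tends to $\mathcal R(\nu)$ along nested partitions with vanishing mesh. For $\beta<4$ this is the usual approximation of the relative entropy. For $\beta>4$, if $P(x)$ is the interval containing $x$, monotone convergence gives
\[
-\int\log\nu(P(x))\,d\nu(x)\ \uparrow\ -\int\log\nu(\{x\})\,d\nu(x)=\operatorname{RS}(\nu).
\]
So $\mathcal R=\sup_{\mathcal P}\mathcal R_{\mathcal P}$. By Proposition~\ref{limit}, if $n_j/N\to\nu(P_j)$ and $\sum_jn_j=N+o(N/\log N)$, then
\begin{equation}\label{ratio}
\frac1N\log\frac{\prod_jZ(n_j,|P_j|)}{Z(N,1)}\to-\mathcal R_{\mathcal P}(\nu).
\end{equation}

\noindent
\textit{Step~3: The two bounds.} Let $U$ be a neighbourhood of $\nu$. Choose a fine admissible partition, and integers $n_j=N\nu(P_j)+O(1)$ with sum $N$. For large $N$, all configurations with $n_j$ points in $P_j\times\T$ for each $j$ satisfy $\nu_N\in U$. By Lemma~\ref{juxt} and \eqref{ratio},
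\[
\liminf_{N\to\infty}\frac1N\log\PP_N(\nu_N\in U)\ge-\mathcal R(\nu).
\]
Conversely, fix an admissible $\mathcal P$ and apply Proposition~\ref{cut}, \eqref{tail} and Proposition~\ref{limit}. The computation that gives \eqref{ratio} now gives $-\mathcal R_{\mathcal P}(\nu)$ up to an error that vanishes with $\eta$. Letting $\eta\to0$ and optimising over $\mathcal P$, we obtain
\[
\inf_{U\ni\nu}\limsup_{N\to\infty}\frac1N\log\PP_N(\nu_N\in U)\le-\mathcal R(\nu).
\]
Since $\mathcal P([0,1])$ is compact, these local bounds prove the large deviation principle \cite[Theorem~4.1.11]{DZ}. The last assertion of the theorem follows, because $\operatorname{Ent}$ vanishes only at the Lebesgue measure and $\operatorname{RS}$ only at Dirac masses.
\end{proof}

\section{The transition behind the semi-circle law}\label{s:plane}

In this section $D(\sigma)=\iint W(z-z')\,d\sigma\,d\sigma$. For neutral, compactly supported measures with continuous potential we have $D(\sigma)=\frac1\pi\int_{\R^2}\xi_2^2|\xi|^{-4}|\hat\sigma|^2\,d\xi$, by \cite[Section~2]{Ell} and mollification. So \eqref{dual} holds for them. From \cite[Section~4.1]{Ell} we also take the energy of the uniform probability measure $\mu_{a,b}$ on the ellipse with horizontal semi-axis $a$ and vertical semi-axis $b\ge a$:
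\[
I(\mu_{a,b})=\frac{a^2+b^2+1}8-\frac12\log\frac{a+b}2+\frac a{2(a+b)}.
\]
Expanding in $a$, we find
\begin{equation}\label{cubic}
I(\mu_{a,\sqrt2})=I(\musc)+O(a^3),\qquad I(\musc)=\frac38+\frac14\log2.
\end{equation}

\begin{lemma}\label{planelow}
There is a continuous function $\zeta$ with $\zeta(z)\ge c\big(\min\{|x|^3,x^2\}+(|y|-\sqrt2)_+^2\big)$, $c>0$, such that
\begin{equation}\label{two}
\mathcal H(X)\ge\mathcal K(X)+N\sum_i\zeta(z_i)-CN\qquad\text{and}\qquad\mathcal H(X)\ge-\frac12N\log N-CN.
\end{equation}
\end{lemma}

\begin{proof}
We use the decomposition into one-dimensional kernels introduced by Carrillo and Shu \cite{CS}. Applying $1-s\partial_s$ at $s=1$ to the identity $\frac12\log(y^2+s^2x^2)=\frac1\pi\int\frac{s\log|y-tx|}{s^2+t^2}\,dt$ gives
\[
W(z)=-\int_\R\log|y-tx|\,\varrho(t)\,dt,\qquad\varrho(t)=\frac2{\pi(1+t^2)^2}.
\]
The probability density $\varrho$ has mean $0$ and variance $1$, so also $|z|^2=\int(y-tx)^2\varrho(t)\,dt$. Hence $\mathcal H+N^2I(\musc)$ is an average of the energies $-\sum_{i<j}\log|u_i-u_j|+\frac N2\sum_iu_i^2$ of the real numbers $u_i=y_i-tx_i$. By Stieltjes' formula \cite{Mehta}, each of these is at least
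\[
\frac{N(N-1)}4(1+\log2N)-\frac12\sum_{j=1}^Nj\log j=N^2I(\musc)-\frac12N\log N+O(N).
\]
This proves the second inequality in \eqref{two}.

Let $\zeta=W*\musc+\frac12|z|^2-c_0$, with $c_0$ chosen so that $\zeta(0)=0$. The same decomposition gives $\zeta(z)=\int\zeta_0(y-tx)\varrho(t)\,dt$, where $\zeta_0$ is the classical effective potential of the semi-circle law. It vanishes on $[-\sqrt2,\sqrt2]$ and equals $\int_{\sqrt2}^{|u|}\sqrt{v^2-2}\,dv$ outside. Therefore $\zeta$ is continuous, vanishes on the support of $\musc$, and satisfies
\[
\zeta(z)\ge\frac12\int_0^\infty\big(|y|+t|x|-\sqrt2\big)_+^2\varrho(t)\,dt.
\]
Dropping $t|x|$, or dropping $|y|$ and keeping only $t\ge3/|x|$, gives the stated bound on $\zeta$.

Finally, expanding the square gives
\[
N^2I([X]_\e/N)-N^2I(\musc)=\frac12D([X]_\e-N\musc)+N\int\zeta\,d[X]_\e.
\]
As $\e\to0$, the left-hand side is at most $\mathcal H+\frac N2\log(1/\e)+CN+o(1)$. On the right we use \eqref{dual} with the function $\psi$ of Lemma~\ref{test}. The density of the semi-circle law has bounded variation and $|\psi|\le2$, so $|\int\partial_y\psi\,d\musc|\le C$. The first inequality in \eqref{two} follows.
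\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
\textit{Step~1: Upper bound on $\mathcal Z_\beta$.} Let $\beta\le4$ and $L\ge0$, and set $\omega=e^{-\beta N\zeta-LN|x|^3}$. Then $\int\omega\,dz\le C((1+L)N)^{-1/3}$. By \eqref{two}, H\"older's inequality and Lemma~\ref{forest},
\begin{equation}\label{holder}
\frac1{N!}\int e^{-\beta\mathcal H-LN\sum|x_i|^3}dX\le C^N\Big(\frac{(\int\omega\,dz)^N}{N!}\Big)^{1-\beta/4}\le C^N\big((1+L)^{1/3}N^{4/3}\big)^{-(1-\beta/4)N},
\end{equation}
with $C$ independent of $L$. For $L=0$ this is the upper bound in \eqref{freeplane}. The case $\beta>4$ follows from the case $\beta=4$ and the second inequality in \eqref{two}.

\smallskip\noindent
\textit{Step~2: Lower bound on $\mathcal Z_\beta$.} Let $a=N\ell^2$, so that $N^{-1}\le a\le N^{-1/3}$, and let $k=\lceil\sqrt{aN}\rceil$. We divide the support of $\mu_{a,\sqrt2}$ into $N$ cells $Q_i$ of equal area $\pi\sqrt2\,\ell^2$. To do so, we first cut it into $\lceil N/k\rceil$ horizontal layers of at most $k$ cells each, and then cut each layer vertically. Adding heights and widths, we find
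\[
\sum_i\operatorname{diam}Q_i\le2\sqrt2\,k+2a\lceil N/k\rceil\le CN\ell.
\]
Let the points $z_i$ be independent and uniform in $Q_i$. Since $W\ge-\log|z|$, the estimate \eqref{cubic} and the concavity of the logarithm give
\[
\E\mathcal H\le N^2\big(I(\mu_{a,\sqrt2})-I(\musc)\big)+\frac12\sum_i\log\operatorname{diam}Q_i\le\frac12N\log\ell+CN.
\]
By Jensen's inequality $\mathcal Z_\beta\ge\ell^{2N}e^{-\beta\E\mathcal H}$. This completes the proof of \eqref{freeplane}.

\smallskip\noindent
\textit{Step~3: The spacing.} Let $\beta\ne4$. Each assertion below holds outside an event of probability at most $2e^{-N}$. Formula \eqref{freeplane} holds with the same $\ell$ at inverse temperatures slightly above and below $\beta$. So the exponential Chebyshev inequality gives $\mathcal H=\frac12N\log\ell+O(N)$. Set
\[
S=\sum_v\log(r_v/\ell),\qquad B=\Gamma+N\sum_v\zeta(z_v)\ge0.
\]
Then \eqref{two} yields $S+2B\le CN$. On the other hand, by Lemma~\ref{forest} with $\omega=e^{-N\zeta}$, the Gibbs expectation of $\mathcal Z_\beta\,e^{\beta\mathcal H-B}\prod_vr_v^{-2}$ is at most $C^N$. Markov's inequality and $\log\mathcal Z_\beta+\beta\mathcal H=2N\log\ell+O(N)$ then give $2S+B\ge-CN$.

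The two inequalities imply that $S$ and $B$ are $O(N)$, and so $\sum_v\log(s_v/\ell)=S-\Gamma=O(N)$. Moreover $\sum_v\zeta(z_v)\le C$. Hence all points lie in a fixed ball, and $\sum_i|x_i|^3\le C$. The discs $B_{d_i/2}(z_i)$ are disjoint, so $\sum_id_i^2\le C$. Since $s_i=\min\{d_i,N^{-1/2}\}$, we have $0\le\sum_i\log(d_i/s_i)\le N\sum_id_i^2\le CN$. This proves the bound on $\prod_id_i$.

\smallskip\noindent
\textit{Step~4: The thickness.} The upper bound was obtained in Step~3. For $\beta<4$, \eqref{holder} and \eqref{freeplane} show that the event $\sum_i|x_i|^3\le1/L$ has probability at most $C^NL^{-(1-\beta/4)N/3}$. This is at most $e^{-N}$ if $L$ is a large constant.
\end{proof}

\section{Further comments}

\subsection{Applied stress}
Add to $H$ a term $\sum_iV(x_i)$, with $V$ continuous on $[0,1]$. By Varadhan's lemma the rate function becomes $\mathcal R(\nu)+\beta\int V\,d\nu$, up to a constant. For $\beta<4$ the limiting density is therefore proportional to
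\[
\exp\Big(-\frac{V(x)}{\beta^{-1}-\frac14}\Big).
\]
So the dislocations are distributed like an ideal gas whose temperature has been lowered by exactly $\frac14$. For $\beta>4$ they form a single wall at a minimum point of $V$.

\subsection{What is left open}
Theorem~\ref{main} does not give the microscopic thickness of the wall or the law of its position. At $\beta=4$ it shows that all horizontal profiles are equally likely on the exponential scale $N$, but not which of them are typical. In the plane we have not identified the term of order $N$ in \eqref{freeplane}. It should determine the profile of the layer for $\beta<4$ and, for $\beta>4$, rule out several parallel walls at distances of order $N^{-1/3}$.

\begin{thebibliography}{99}

\bibitem{Ell} J.~A. Carrillo, J. Mateu, M.~G. Mora, L. Rondi, L. Scardia, J. Verdera, The ellipse law: Kirchhoff meets dislocations, \emph{Comm. Math. Phys.} 373 (2020); arXiv:1703.07013.

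\bibitem{CS} J.~A. Carrillo, R. Shu, Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D, \emph{Comm. Pure Appl. Math.} 77 (2024); arXiv:2202.09237.

\bibitem{Chui} S.~T. Chui, Grain-boundary theory of melting in two dimensions, \emph{Phys. Rev. B} 28 (1983), 178.

\bibitem{DGP} L. De Luca, A. Garroni, M. Ponsiglione, $\Gamma$-convergence analysis of systems of edge dislocations: the self energy regime, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{FHM} D.~S. Fisher, B.~I. Halperin, R. Morf, Defects in the two-dimensional electron solid and implications for melting, \emph{Phys. Rev. B} 20 (1979), 4692.

\bibitem{FGS} M. Fortuna, A. Garroni, E. Spadaro, On the Read--Shockley energy for grain boundaries in 2D polycrystals, \emph{Comm. Pure Appl. Math.} (2025).

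\bibitem{FMMRSV} R.~L. Frank, J. Mateu, M.~G. Mora, L. Rondi, L. Scardia, J. Verdera, Explicit minimisers for anisotropic Riesz energies, arXiv:2504.11644.

\bibitem{GT} P.~J. Grabner, F. Theil, Leading order asymptotics for non-local energies and the Read--Shockley law, arXiv:2509.12041.

\bibitem{GP} J. Gunson, L.~S. Panta, Two-dimensional neutral Coulomb gas, \emph{Comm. Math. Phys.} 52 (1977).

\bibitem{Jer} R.~L. Jerrard, Lower bounds for generalized Ginzburg--Landau functionals, \emph{SIAM J. Math. Anal.} 30 (1999).

\bibitem{KT} J.~M. Kosterlitz, D.~J. Thouless, Ordering, metastability and phase transitions in two-dimensional systems, \emph{J. Phys. C} 6 (1973).

\bibitem{LL} G. Lauteri, S. Luckhaus, An energy estimate for dislocation configurations and the emergence of Cosserat-type structures in metal plasticity, arXiv:1608.06155.

\bibitem{LS} T. Lebl\'e, S. Serfaty, Large deviation principle for empirical fields of Log and Riesz gases, \emph{Invent. Math.} 210 (2017).

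\bibitem{LSZ} T. Lebl\'e, S. Serfaty, O. Zeitouni (appendix by W. Wu), Large deviations for the two-dimensional two-component plasma, \emph{Comm. Math. Phys.} 350 (2017).

\bibitem{LLS} M. Lewin, E.~H. Lieb, R. Seiringer, Statistical mechanics of the uniform electron gas, \emph{J. \'Ec. polytech. Math.} 5 (2018).

\bibitem{Mehta} M.~L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{MRS} M.~G. Mora, L. Rondi, L. Scardia, The equilibrium measure for a nonlocal dislocation energy, \emph{Comm. Pure Appl. Math.} 72 (2019).

\bibitem{RS} W.~T. Read, W. Shockley, Dislocation models of crystal grain boundaries, \emph{Phys. Rev.} 78 (1950).

\bibitem{San} E. Sandier, Lower bounds for the energy of unit vector fields and applications, \emph{J. Funct. Anal.} 152 (1998).

\bibitem{ZN} G.~H. Zhang, D.~R. Nelson, Statistical mechanics of low angle grain boundaries in two dimensions, arXiv:2009.03408.

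\end{thebibliography}

\end{document}
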